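\documentclass[reqno,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[a4paper,hmargin={2.7cm,2.7cm},vmargin={3.3cm,3.3cm}]{geometry}
\usepackage{amssymb,amsthm,mathtools,mathrsfs,enumerate}
\usepackage[noadjust]{cite}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\ran}{ran}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Hpi}{\mathcal{H}_{\pi}}
\newcommand{\Hs}{\mathcal{H}_{\pi}^{\infty}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Sop}{\mathscr{S}}
\newcommand{\eps}{\varepsilon}
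\newcommand{\one}{\mathbf{1}}
\newcommand{\wn}[1]{\|#1\|_{\sharp}}

\title[Smooth lattice orbits and polynomial growth]{Smooth lattice orbits of nilpotent groups via averaging and polynomial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives a short proof of the theorem of B\'edos, Enstad and van Velthoven on smooth frames and Riesz sequences in lattice orbits of square-integrable projective representations of nilpotent Lie groups. The theorem rests on strict comparison of projections in a twisted group $C^*$-algebra, which was previously deduced from finite nuclear dimension and $\mathcal{Z}$-stability. Here it is proved directly, from uniqueness of the trace and polynomial growth. An approximate solution is perturbed repeatedly by averages of random group elements, until the part of its spectrum near zero has too small a trace to be present at all.
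\end{abstract}

\maketitle

\section{Introduction}

Let $(\pi,\Hpi)$ be an irreducible, square-integrable projective representation of a connected, simply connected nilpotent Lie group $G$, with cocycle $\sigma$ and formal dimension $d_\pi$. Given a lattice $\Gamma\le G$ and $g\in\Hpi$, the family $\pi(\Gamma)g=(\pi(\gamma)g)_{\gamma\in\Gamma}$ is a \emph{frame} if
\[
\sum_{\gamma\in\Gamma}|\langle f,\pi(\gamma)g\rangle|^2\asymp\|f\|^2,\qquad f\in\Hpi,
\]
and it is a \emph{Riesz sequence} if
\[
\Big\|\sum_{\gamma\in\Gamma}c_\gamma\pi(\gamma)g\Big\|^2\asymp\|c\|_{\ell^2}^2,\qquad c\in\ell^2(\Gamma).
\]
The problem considered here is to obtain such families with $g$ in the space $\Hs$ of smooth vectors.

\subsection{Background and context}
The density theorem states that a frame $\pi(\Gamma)g$ can exist only if $\vol(G/\Gamma)d_\pi\le1$, and a Riesz sequence only if $\vol(G/\Gamma)d_\pi\ge1$. If no regularity is asked of $g$, then converses follow from comparison of projections in von Neumann algebras \cite{Bekka,En,RvV}. For smooth $g$ the inequalities must be strict, by the Balian--Low theorems in \cite{GRRV,EvV}.

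B\'edos, Enstad and van Velthoven \cite{BEV} proved that the strict inequalities suffice when $(\Gamma,\sigma)$ satisfies \emph{Kleppner's condition}. This means that for each $\gamma\ne e$ with finite conjugacy class in $\Gamma$, some $\beta\in\Gamma$ commutes with $\gamma$ and satisfies $\sigma(\beta,\gamma)\ne\sigma(\gamma,\beta)$. A hypothesis of this kind cannot be omitted, as counterexamples exist already among Gabor systems \cite{DLT,CP}.

Building on the case of Gabor frames \cite{Ri,Lu,JL}, the proof in \cite{BEV} reduces the problem to strict comparison of projections in a twisted group $C^*$-algebra of $\Gamma$. That property is obtained from a chain of substantial results. Representation groups \cite{HNS} remove the cocycle, the work of Eckhardt, Gillaspy and McKenney \cite{EGM} gives finite decomposition rank, Winter's theorem \cite{W} gives $\mathcal Z$-stability, and R{\o}rdam's theorem \cite{Ror} gives comparison. The later extensions by Enstad and Vilalta \cite{EV} and by Omland \cite{Om} also pass through nuclear dimension and $\mathcal Z$-stability.

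\subsection{Main results}
We reprove the main theorem of \cite{BEV} without any of these tools. It is stated in its general form \cite[Section 6]{BEV}, for representations that are square-integrable modulo their projective kernel; see Section \ref{sec:relative} for the terminology.

\begin{theorem}\label{thm:main}
Let $(\pi,\Hpi)$ be a $\sigma$-projective relative discrete series representation of a connected, simply connected nilpotent Lie group $G$. Let $\Gamma\le G$ be a lattice for which $(\Gamma,\sigma)$ satisfies Kleppner's condition.
\begin{enumerate}[(i)]
\item If $\vol(G/\Gamma)d_\pi<1$, then $\pi(\Gamma)g$ is a frame for some $g\in\Hs$.
\item If $\vol(G/\Gamma)d_\pi>1$, then $\pi(\Gamma)g$ is a Riesz sequence for some $g\in\Hs$.
\end{enumerate}
In both cases $g$ can be taken in $\spn\pi(G)h$, for any prescribed nonzero $h\in\Hs$.
\end{theorem}

Choosing $h$ to be an analytic or a G{\aa}rding vector recovers the corresponding refinements in \cite{BEV}. As in that paper, Theorem \ref{thm:main} is derived from the following comparison theorem. The new contribution is its proof.

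\begin{theorem}\label{thm:comparison}
Let $\sigma$ be a cocycle on a finitely generated nilpotent group $\Gamma$ such that $(\Gamma,\sigma)$ satisfies Kleppner's condition. Let $A=C_r^*(\Gamma,\sigma)$, with canonical trace $\tau$. If $p,q\in M_n(A)$ are projections with $\tau(p)<\tau(q)$, then there is $v\in M_n(A)$ with $v^*v=p$ and $vv^*\le q$.
\end{theorem}

Apart from textbook operator algebra, the proof of Theorem \ref{thm:comparison} uses one external result, namely that balls in $\Gamma$ grow like a power $L^\nu$ of their radius.

\subsection{Methods}
One may assume $n=1$, and it suffices to find $x\in qAp$ that is bounded below on the range of $p$. The failure of this is measured by the spectral projection $E\le p$ on which $|x|<\eps$. Comparison in the von Neumann algebra provides a first $x$ for which $\tau(E)$ is small. The argument then has three parts.
\begin{enumerate}[(1)]
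\item Since $\tau(p)<\tau(q)$, the operator $x^*$ almost vanishes on a projection $F\le q$ of substantial trace. Conjugation by a random element of a large ball makes $F$ bounded below on average, and makes $E$ small on average.
\item Consequently, an average of $m$ random group elements maps most of $E$ injectively towards $F$. Adding a small multiple of it to $x$ multiplies $\tau(E)$ by a factor that can be made \emph{exponentially} small in $m$. The threshold $\eps$ and the relevant radius $L$ deteriorate only by \emph{powers} of $m$.
\item For a large fixed $m$, iteration therefore gives $L^\nu\tau(E)\to0$. A partition of unity at scale $L$ shows that $x$ is bounded below as soon as $L^\nu\tau(E)$ is small.
\end{enumerate}

Several ingredients have precedents. Haagerup and Thorbj{\o}rnsen \cite{HT} used random sums to compare projections after tensoring with large matrices. Polynomial bounds that turn trace estimates into norm estimates are used to prove strict comparison for non-amenable groups in \cite{AGKP} and, together with random sums, in \cite{ACW}; the freeness and spectral gap hypotheses of those papers are not available here. Solving a problem first in the von Neumann algebra and then removing an error of small trace is the strategy of Matui and Sato \cite{MS}. The exponential gain in (2) is the estimate behind the randomized Kaczmarz method \cite{SV}. Part (3) is the IMS localization argument \cite[Chapter 3]{CFKS}, and the induction on scales resembles multiscale analysis \cite{FS}.

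\subsection{Extensions}
In the proof of Theorem \ref{thm:comparison}, nilpotency enters only through the growth estimate and uniqueness of the trace. Both persist for finitely generated virtually nilpotent groups, the latter by \cite{BO}, so the same proof applies to them. For these groups the conclusion is also contained in \cite{Om}. We do not treat the non-rational cocycles of \cite{EV}, nor the results of \cite{BEV} on decomposition rank and classification, which Theorem \ref{thm:main} does not require.

\subsection{Outline}
Section \ref{sec:prelim} contains two preliminary lemmas on twisted group algebras. Theorem \ref{thm:comparison} is proved in Section \ref{sec:comparison}, and Theorem \ref{thm:main} in Section \ref{sec:orbits}.

\subsection*{Notation}
The identity of a group is $e$, and $\one_I$ is the indicator function of a set $I$. In operator inequalities, a scalar stands for that multiple of the identity. A trace is extended to matrices by $\tau([a_{ij}])=\sum_i\tau(a_{ii})$.

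\section{Preliminaries}\label{sec:prelim}

In Sections \ref{sec:prelim} and \ref{sec:comparison}, $\Gamma$ is a finitely generated nilpotent group and $\sigma\colon\Gamma\times\Gamma\to\T$ is a normalized $2$-cocycle satisfying Kleppner's condition. Fix a finite symmetric generating set, with word length $|\cdot|$ and balls $B_L=\{\gamma:|\gamma|\le L\}$. By the theorem of Bass and Guivarc'h \cite{Bass,Gui}, there are an integer $\nu\ge0$ and $C\ge1$ such that
\begin{equation}\label{eq:growth}
C^{-1}(1+L)^\nu\le|B_L|\le C(1+L)^\nu,\qquad L\ge0.
\end{equation}

\subsection{Twisted group operator algebras}
Define unitaries on $\ell^2(\Gamma)$ by $u_\beta\delta_\gamma=\sigma(\beta,\gamma)\delta_{\beta\gamma}$, so that $u_\beta u_\gamma=\sigma(\beta,\gamma)u_{\beta\gamma}$. Their linear span is a $*$-algebra $A_0$, with norm closure $A=C_r^*(\Gamma,\sigma)$ and strong closure $M$. The formula $\tau(a)=\langle a\delta_e,\delta_e\rangle$ defines a faithful normal tracial state on $M$. We write $\|a\|_2=\tau(a^*a)^{1/2}=\|a\delta_e\|$.

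Besides Kaplansky's density theorem, two standard facts on projections $p,q\in M$ are needed \cite[Chapter V]{Tak}. If $p\wedge q=0$, then $\tau(p\vee q)=\tau(p)+\tau(q)$. If $M$ is a factor and $\tau(p)\le\tau(q)$, then some $v\in M$ satisfies $v^*v=p$ and $vv^*\le q$.

The next lemma is due to Packer \cite{Pa} and Kleppner \cite{Kl}. Its short proof, familiar from the character theory of nilpotent groups, is included for completeness.

\begin{lemma}\label{lem:trace}
The only tracial state on $A$ is $\tau$, and $M$ is a factor.
\end{lemma}

\begin{proof}
Let $\omega$ be a tracial state on $A$, and let $\{e\}=Z_0\le Z_1\le\cdots$ be the upper central series of $\Gamma$. We show by induction on $i$ that $\omega(u_\gamma)=0$ for $\gamma\in Z_i\setminus\{e\}$. Assume this for $i$, and let $\gamma\in Z_{i+1}\setminus\{e\}$.

If the conjugacy class of $\gamma$ is finite, then Kleppner's condition gives $\beta$ with $u_\beta u_\gamma u_\beta^*=\lambda u_\gamma$ for a scalar $\lambda\ne1$, so $\omega(u_\gamma)=0$. Otherwise, let $\gamma_1,\gamma_2,\ldots$ be distinct conjugates of $\gamma$. For $j\ne k$ we have $\gamma_j^{-1}\gamma_k\in Z_i\setminus\{e\}$, so the $u_{\gamma_j}$ are orthonormal for the form $(a,b)\mapsto\omega(b^*a)$. Bessel's inequality gives $\sum_j|\omega(u_{\gamma_j})|^2\le1$. Every term equals $|\omega(u_\gamma)|^2$, so again $\omega(u_\gamma)=0$. Hence $\omega=\tau$.

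If $z\in M$ is a nonzero central projection, then $\tau(z\,\cdot)/\tau(z)$ is a normal tracial state. It agrees with $\tau$ on $A$, hence on $M$. Evaluation at $z$ gives $\tau(z)=1$, so $z=1$.
\end{proof}

\subsection{Projections with decaying coefficients}
Let $A_1\subseteq A$ consist of the sums $a=\sum_\gamma a_\gamma u_\gamma$ for which
\[
\wn{a}:=\sum_{\gamma\in\Gamma}|a_\gamma|(1+|\gamma|)<\infty.
\]
This is a Banach algebra containing $A_0$, and $\|a\|\le\wn{a}$. Since $|a_\gamma|\le\|a\|$, we also have
\begin{equation}\label{eq:reverse}
\wn{a}\le(1+R)\,|B_R|\,\|a\|\qquad\text{if the coefficients of $a$ are supported in $B_R$.}
\end{equation}

\begin{lemma}\label{lem:smoothproj}
Every projection $p\in A$ is unitarily equivalent in $A$ to a projection in $A_1$.
\end{lemma}

\begin{proof}
Take a self-adjoint $a_0\in A_0$ with $\|a_0-p\|\le1/8$, say with coefficients supported in $B_R$. Its spectrum lies within $1/8$ of $\{0,1\}$. Thus $p'=\one_{[1/2,\infty)}(a_0)$ is a projection in $A$ with $\|p'-p\|\le1/4$, and so it is unitarily equivalent to $p$.

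The polynomial $P(t)=3t^2-2t^3$ satisfies $P(1-t)=1-P(t)$, and $|P(t)|\le4t^2$ for $|t|\le1/2$. Hence the iterates $a_{k+1}=P(a_k)$ satisfy $4\|a_k-p'\|\le2^{-2^k}$. The coefficients of $a_k$ are supported in $B_{3^kR}$, so \eqref{eq:growth} and \eqref{eq:reverse} give $\sum_k\wn{a_{k+1}-a_k}<\infty$. Therefore $p'\in A_1$.
\end{proof}

\section{Strict comparison of projections}\label{sec:comparison}

\subsection{Averaging over balls}
For $L\ge1$, let $\phi_L$ be the function $\psi_L(\gamma)=\max\{L-|\gamma|,0\}$ divided by its $\ell^2$-norm. For a generator $s$ we have $|\psi_L(s\,\cdot)-\psi_L|\le\one_{B_{L+1}}$, while $\|\psi_L\|_{\ell^2}\ge\frac L2|B_{L/2}|^{1/2}$. By \eqref{eq:growth} and the triangle inequality, there is thus a constant $C_0$ such that
\begin{equation}\label{eq:folner}
\|\phi_L(\beta\,\cdot)-\phi_L\|_{\ell^2}\le C_0|\beta|/L,\qquad\beta\in\Gamma,\ L\ge1.
\end{equation}
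The function $\phi_L^2$ is a symmetric probability distribution supported in $B_L$. It defines a unital positive map on $M$ by
\[
\Theta_L(a)=\sum_{\gamma\in\Gamma}\phi_L(\gamma)^2\,u_\gamma^*au_\gamma=\sum_{\gamma\in\Gamma}\phi_L(\gamma)^2\,u_\gamma au_\gamma^*.
\]

\begin{lemma}\label{lem:average}
The maps $\Theta_L$ have the following properties.
\begin{enumerate}[(i)]
\item If $x\in A_1$ and $a\in M$, then $\|\Theta_L(xa-ax)\|\le2C_0\wn{x}\|a\|/L$.
\item If $a\in A$ is self-adjoint, then $\|\Theta_L(a)-\tau(a)\|\to0$ as $L\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $b\in M$, a change of variables, the Cauchy--Schwarz inequality and \eqref{eq:folner} give
\[
\|\Theta_L(b)-\Theta_L(u_\beta^*bu_\beta)\|\le\|\phi_L^2-\phi_L(\beta^{-1}\cdot)^2\|_{\ell^1}\|b\|\le2C_0|\beta|\,\|b\|/L.
\]
Taking $b=u_\beta a$ proves the claim for $x=u_\beta$. The general case follows by summation.

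(ii) If this fails, there are $\delta>0$, $L_j\to\infty$ and states $\omega_j$ on $A$ with $|\omega_j(\Theta_{L_j}(a))-\tau(a)|\ge\delta$. By (i), every weak$^*$ cluster point of the states $\omega_j\circ\Theta_{L_j}$ is tracial. This contradicts Lemma \ref{lem:trace}.
\end{proof}

\subsection{Averages of random group elements}
In the following lemma, the lower bound is a power of $m$, whereas the exceptional proportion is exponentially small in $m$ once $\theta$ is small enough.

\begin{lemma}\label{lem:random}
Let $E,F\in M$ be projections with $\Theta_L(E)\le\theta$ and $\Theta_L(F)\ge c$, where $0<c<1$. For every integer $m\ge256$, there are $\gamma_1,\ldots,\gamma_m\in B_L$ and a projection $E'\le E$ in $M$ such that
\[
\tau(E-E')\le16\big((1-c)^m+m^6\theta\big)\tau(E),
\]
and such that $y=\frac1m\sum_ju_{\gamma_j}$ satisfies $\|Fy\xi\|\ge8m^{-2}\|\xi\|$ for all $\xi\in\ran E'$.
\end{lemma}

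\begin{proof}
Draw $\gamma_1,\ldots,\gamma_m$ independently with distribution $\phi_L^2$. Put $v_j=u_{\gamma_j}$ and $F_j=v_j^*Fv_j$, and let
\[
T=(1-F_m)\cdots(1-F_1),\qquad Z=\sum_{i\ne j}Ev_i^*Fv_jE.
\]
Each $1-F_j$ is a projection with expectation $1-\Theta_L(F)\le1-c$. Taking expectations in the order $\gamma_m,\ldots,\gamma_1$ yields $\Ex\,T^*T\le(1-c)^m$. For $i\ne j$, taking the expectation in $\gamma_j$ first yields
\[
\Ex\,\|Ev_i^*Fv_jE\|_2^2=\Ex\,\tau\big(Ev_i^*F\,\Theta_L(E)\,Fv_iE\big)\le\theta\,\tau(E).
\]
The self-adjoint operator $Z$ has fewer than $m^2$ terms, so $\Ex\,\tau(Z^2)\le m^4\theta\,\tau(E)$. We may therefore fix an outcome for which the positive operator $b=ET^*TE+m^2Z^2\in EME$ satisfies
\[
\tau(b)\le\big((1-c)^m+m^6\theta\big)\tau(E).
\]
Let $E'=E-\one_{(1/16,\infty)}(b)$. Then $\tau(E-E')\le16\,\tau(b)$, as required.

Let $\xi\in\ran E'$ be a unit vector. Then $\langle b\xi,\xi\rangle\le1/16$, so $\|T\xi\|\le1/4$ and $m\|Z\xi\|\le1/4$. The telescoping identity $1-T=\sum_j(1-F_m)\cdots(1-F_{j+1})F_j$ gives $\sum_j\|F_j\xi\|\ge3/4$. Hence
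\[
\frac9{16}\le m\sum_{j=1}^m\|Fv_j\xi\|^2=m\big(m^2\|Fy\xi\|^2-\langle Z\xi,\xi\rangle\big)\le m^3\|Fy\xi\|^2+\frac14.
\]
Thus $\|Fy\xi\|^2\ge\frac14m^{-3}\ge64m^{-4}$.
\end{proof}

\subsection{Small singular values}
Fix projections $p,q\in A_1$. For $x\in qA_1p$ and $\eps>0$, consider the projections
\[
E(x,\eps)=p\,\one_{[0,\eps^2)}(x^*x),\qquad F(x,\eps)=q\,\one_{[0,\eps^2)}(xx^*)
\]
in $M$. They satisfy $\|xE(x,\eps)\|\le\eps$, $\|F(x,\eps)x\|\le\eps$ and $x^*x\ge\eps^2(p-E(x,\eps))$.

The first lemma supplies the lower bound on $\Theta_L(F)$ that is needed in Lemma \ref{lem:random}.

\begin{lemma}\label{lem:room}
For $x\in qA_1p$, $\eps>0$ and $L\ge1$,
\[
\Theta_L\big(F(x,\eps)\big)\ge\Theta_L(q-p)-\frac{2C_0\wn{x}}{\eps L}.
\]
\end{lemma}

\begin{proof}
Let $a=\chi(x^*x)x^*$, where $\chi(t)=1/t$ for $t\ge\eps^2$ and $\chi(t)=0$ otherwise. Then $\|a\|\le1/\eps$, $xa=q-F(x,\eps)$ and $ax=p-E(x,\eps)$. Hence $F(x,\eps)\ge q-p-(xa-ax)$, and Lemma \ref{lem:average}(i) applies.
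\end{proof}

The second lemma describes the effect of one perturbation.

\begin{lemma}\label{lem:perturb}
Let $x\in qA_1p$, $\eps>0$ and $0<\alpha\le1/4$, and put $E=E(x,\eps)$ and $F=F(x,\alpha^2\eps)$. Suppose that a projection $E'\le E$ in $M$ and a contraction $y\in A_1$ satisfy $\|Fy\xi\|\ge8\alpha\|\xi\|$ for $\xi\in\ran E'$. Then $x'=x+\alpha\eps\,qyp$ satisfies
\[
\tau\big(E(x',\alpha^2\eps)\big)\le\tau(E-E').
\]
\end{lemma}

\begin{proof}
Consider a unit vector $\xi=\xi_0+\xi_1$ with $\xi_0\in\ran(p-E)$ and $\xi_1\in\ran E'$. If $\|\xi_0\|\ge2\alpha$, then
\[
\|x'\xi\|\ge\|x\xi\|-\alpha\eps\ge\eps\|\xi_0\|-\alpha\eps\ge\alpha^2\eps.
\]
Otherwise $\|\xi_1\|\ge1/2$, so that $\|Fy\xi\|\ge4\alpha-2\alpha=2\alpha$ and
\[
\|x'\xi\|\ge\|Fx'\xi\|\ge\alpha\eps\|Fy\xi\|-\|Fx\|\ge\alpha^2\eps.
\]
On the other hand, $\|x'\xi\|<\alpha^2\eps$ for unit vectors $\xi$ in the range of $E(x',\alpha^2\eps)$. This projection therefore meets $p-E+E'$ trivially. Both lie below $p$, so their traces add up to at most $\tau(p)$.
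\end{proof}

The third lemma shows when the perturbations may stop.

\begin{lemma}\label{lem:local}
Let $x\in qA_1p$, $\eps>0$ and $L\ge1$. If $|B_L|\,\tau(E(x,\eps))\le1/4$, then
\[
\|x\xi\|\ge\Big(\frac\eps2-\frac{C_0}L\big(\wn{x}+\eps\wn{1-p}\big)\Big)\|\xi\|,\qquad\xi\in\ran p.
\]
\end{lemma}

\begin{proof}
Put $E=E(x,\eps)$. For every $\gamma$ we have $\|E\delta_\gamma\|^2=\tau(u_\gamma^*Eu_\gamma)=\tau(E)$. If $\zeta\in\ell^2(\Gamma)$ is supported on at most $|B_L|$ points, then the Cauchy--Schwarz inequality gives $\|E\zeta\|\le\|\zeta\|/2$. Since $\|x\zeta\|\ge\eps\|(p-E)\zeta\|$, it follows that
\begin{equation}\label{eq:local}
\tfrac\eps2\|\zeta\|\le\|x\zeta\|+\eps\|(1-p)\zeta\|.
\end{equation}

For $\beta\in\Gamma$, let $W_\beta$ be multiplication by the function $\gamma\mapsto\phi_L(\gamma\beta)$. Then $\sum_\beta W_\beta^2=1$. For $s\in\Gamma$ and $\xi\in\ell^2(\Gamma)$,
\[
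\sum_\beta\|(u_sW_\beta-W_\beta u_s)\xi\|^2=\sum_{\gamma,\beta}|\xi(\gamma)|^2\,|\phi_L(\gamma\beta)-\phi_L(s\gamma\beta)|^2\le\Big(\frac{C_0|s|}L\Big)^2\|\xi\|^2
\]
by \eqref{eq:folner}. Minkowski's inequality now gives
\begin{equation}\label{eq:ims}
\Big(\sum_\beta\|aW_\beta\xi\|^2\Big)^{1/2}\le\|a\xi\|+\frac{C_0}L\wn{a}\|\xi\|,\qquad a\in A_1.
\end{equation}
Given $\xi\in\ran p$, apply \eqref{eq:local} to $\zeta=W_\beta\xi$ and take $\ell^2$-norms in $\beta$. The claim follows from \eqref{eq:ims} with $a=x$ and with $a=1-p$.
\end{proof}

\subsection{The iteration}

\begin{proof}[Proof of Theorem \ref{thm:comparison}]
We may assume that $n=1$. Indeed, the cocycle $((j,k),(j',k'))\mapsto\exp(2\pi ikj'/n)$ on $(\Z/n\Z)^2$ satisfies Kleppner's condition, and its twisted group algebra is $M_n(\C)$. Its product with $\sigma$ is a cocycle on the nilpotent group $\Gamma\times(\Z/n\Z)^2$ that again satisfies Kleppner's condition. The associated $C^*$-algebra is $M_n(A)$, with canonical trace $\tau/n$. By Lemma \ref{lem:smoothproj}, we may also assume that $p,q\in A_1$.

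\smallskip
\emph{Step 1: Constants.} Put $c=(\tau(q)-\tau(p))/3$ and $\kappa=\wn{p}\wn{q}$. Choose an integer $m\ge256$ so large that $\alpha=m^{-2}$ satisfies
\[
2C_0\alpha\le c,\qquad(1+2\kappa)\alpha\le1,\qquad16(1-c)^m<\alpha^{5\nu}.
\]
Then choose $\eta>0$ so small that
\begin{equation}\label{eq:rho}
\rho:=16\big((1-c)^m+3m^6\eta\big)<\alpha^{5\nu}.
\end{equation}

\smallskip
\emph{Step 2: An approximate solution.} Since $M$ is a factor, there is $w\in M$ with $w^*w=p$ and $ww^*\le q$. Kaplansky's theorem gives a contraction $a\in A_0$ with $\|a-w\|_2<\eta/2$. Put $x_0=qap$ and $z=p-x_0^*x_0\in A$. Then $0\le z\le1$ and
\[
\tau(z)=\|w\|_2^2-\|x_0\|_2^2\le2\|w-x_0\|_2<\eta.
\]
By Lemma \ref{lem:average}(ii), there is $L_0\ge1$ such that $\wn{x_0}\le\alpha^3\eta L_0$ and
\begin{equation}\label{eq:L0}
\Theta_L(z)\le\eta,\qquad\Theta_L(q-p)\ge2c\qquad\text{for all }L\ge L_0.
\end{equation}

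\smallskip
\emph{Step 3: Induction.} Put $\eps_k=\alpha^{2k}\eta$ and $L_k=\alpha^{-5k}L_0$. We construct $x_k\in qA_1p$ such that
\begin{equation}\label{eq:induction}
\|x_k-x_0\|\le\eta-\eps_k,\qquad\wn{x_k}\le\alpha^3\eps_kL_k,\qquad\tau\big(E(x_k,\eps_k)\big)\le\rho^k.
\end{equation}
These inequalities hold for $k=0$. Given $x_k$, put $E=E(x_k,\eps_k)$ and $F=F(x_k,\eps_{k+1})$.

The first inequality in \eqref{eq:induction} gives $\|x_0E\|\le\eta$. Hence $\|E-zE\|=\|x_0^*x_0E\|\le\eta$, and so $\|E-zEz\|\le2\eta$. As $zEz\le z^2\le z$, we obtain $E\le z+2\eta$. Therefore $\Theta_{L_k}(E)\le3\eta$ by \eqref{eq:L0}. Next, Lemma \ref{lem:room}, \eqref{eq:L0} and the second inequality in \eqref{eq:induction} give
\[
\Theta_{L_k}(F)\ge2c-2C_0\alpha\ge c.
\]

Let $y$ and $E'$ be provided by Lemma \ref{lem:random}, with $L=L_k$ and $\theta=3\eta$, and set
\[
x_{k+1}=x_k+\alpha\eps_k\,qyp.
\]
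Lemma \ref{lem:perturb} gives $\tau(E(x_{k+1},\eps_{k+1}))\le\tau(E-E')\le\rho^{k+1}$. Moreover, $\|x_{k+1}-x_k\|\le\alpha\eps_k\le\eps_k-\eps_{k+1}$. Finally, $\wn{y}\le2L_k$, so
\[
\wn{x_{k+1}}\le(\alpha^3+2\kappa\alpha)\eps_kL_k\le\eps_kL_k=\alpha^3\eps_{k+1}L_{k+1}.
\]
This proves \eqref{eq:induction} for $k+1$.

\smallskip
\emph{Step 4: Conclusion.} By \eqref{eq:growth}, \eqref{eq:rho} and \eqref{eq:induction},
\[
|B_{L_k}|\,\tau\big(E(x_k,\eps_k)\big)\le C(2L_0)^\nu(\rho\,\alpha^{-5\nu})^k\longrightarrow0.
\]
Note that $C_0\alpha^3\le c/2\le1/6$. For large $k$, Lemma \ref{lem:local} therefore gives
\[
\|x_k\xi\|\ge\eps_k\Big(\frac12-C_0\alpha^3-\frac{C_0\wn{1-p}}{L_k}\Big)\|\xi\|\ge\frac{\eps_k}4\|\xi\|,\qquad\xi\in\ran p.
\]
For such $k$, the element $x_k^*x_k$ is invertible in $pAp$, and $v=x_k(x_k^*x_k)^{-1/2}\in qAp$ satisfies $v^*v=p$ and $vv^*\le q$.
\end{proof}

\section{Lattice orbits of nilpotent Lie groups}\label{sec:orbits}

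The passage from Theorem \ref{thm:comparison} to Theorem \ref{thm:main} follows the idea of \cite{BEV}. It is carried out here with synthesis operators, so that Hilbert $C^*$-modules and coorbit spaces are not needed.

\subsection{Relative discrete series representations}\label{sec:relative}
Let $\widetilde\pi$ be an irreducible unitary representation of a connected, simply connected nilpotent Lie group $N$ on $\Hpi$, and let $P$ be the subgroup of elements that act as scalars. The quotient $G=N/P$ is again connected, simply connected and nilpotent. Suppose that $\widetilde\pi$ is square-integrable modulo $P$. For a smooth section $s\colon G\to N$ with $s(e)=e$, the strongly continuous map $\pi=\widetilde\pi\circ s$ satisfies $\pi(x)\pi(y)=\sigma(x,y)\pi(xy)$ for a cocycle $\sigma$. Such a $\pi$ is a \emph{$\sigma$-projective relative discrete series representation} of $G$. This includes all irreducible representations of $N$ that are square-integrable modulo the center. The smooth vectors of $\widetilde\pi$ form a dense $\pi$-invariant subspace $\Hs$.

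Fix a unit vector $h\in\Hs$. Two classical facts will be used. The first is the orthogonality relation \cite{MW,CG}
\begin{equation}\label{eq:ortho}
d_\pi\int_G|\langle f,\pi(x)h\rangle|^2\,d\mu_G(x)=\|f\|^2,\qquad f\in\Hpi.
\end{equation}
The second is the rapid decay of matrix coefficients of smooth vectors \cite[Theorem 2.6]{Pe}: for any norm on the Lie algebra of $G$ and any $l\in\N$, there is $C_l$ such that
\begin{equation}\label{eq:decay}
\Phi(x):=|\langle\pi(x)h,h\rangle|\le C_l(1+\|\log x\|)^{-l},\qquad x\in G.
\end{equation}

A lattice $\Gamma\le G$ is finitely generated and cocompact \cite[Chapter II]{Rag}. Fix a relatively compact Borel set $\Sigma$ with $G=\bigsqcup_{\gamma\in\Gamma}\gamma\Sigma$, so that $\mu_G(\Sigma)=\vol(G/\Gamma)$. From now on $(\Gamma,\sigma)$ satisfies Kleppner's condition. So does $(\Gamma,\overline\sigma)$, and the symbols $u_\gamma$, $A_0$ and $A$ will refer to the conjugate cocycle $\overline\sigma$.

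\subsection{Synthesis operators}
Let $V=\spn\pi(G)h\subseteq\Hs$. For $g\in V$, define $\D_g\delta_\gamma=\pi(\gamma)^*g$. The operator $\pi(\gamma)^*$ is a unimodular multiple of $\pi(\gamma^{-1})$. Hence, if $\D_g\colon\ell^2(\Gamma)\to\Hpi$ is bounded, then $\pi(\Gamma)g$ is a frame exactly when $\D_g$ is surjective, and a Riesz sequence exactly when $\D_g$ is bounded below.

\begin{lemma}\label{lem:synthesis}
For $g,g'\in V$ and $\beta\in\Gamma$, the operator $\D_g$ is bounded, and
\[
\D_gu_\beta=\D_{\pi(\beta)^*g},\qquad\D_{g'}^*\D_g=\sum_{\gamma\in\Gamma}\langle\pi(\gamma)g,g'\rangle u_\gamma\in A.
\]
The map $y\mapsto\D_{\pi(y)h}$ is norm continuous on $G$.
\end{lemma}

\begin{proof}
In exponential coordinates, multiplication on $G$ is polynomial and $\mu_G$ is Lebesgue measure. Thus, for compact $K'\subseteq G$, the function $\Phi'(x)=\sup_{y,z\in K'}\Phi(zxy)$ also satisfies estimates of the form \eqref{eq:decay}, and is integrable. Given a compact $K\subseteq G$, choose $K'\supseteq K^{-1}\cup\Sigma^{-1}K$. Then $\Phi(z^{-1}\gamma y)\le\Phi'(x)$ for $y,z\in K$ and $x\in\gamma\Sigma$. Integration over $x$ gives
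\begin{equation}\label{eq:summable}
\sum_{\gamma\in\Gamma}\sup_{y,z\in K}|\langle\pi(\gamma)\pi(y)h,\pi(z)h\rangle|\le\frac1{\mu_G(\Sigma)}\int_G\Phi'\,d\mu_G<\infty.
\end{equation}
In particular, the series in the statement converges absolutely.

Both identities follow on finitely supported sequences from $\pi(\beta)\pi(\gamma)=\sigma(\beta,\gamma)\pi(\beta\gamma)$. Indeed,
\[
\D_gu_\beta\delta_\gamma=\pi(\gamma)^*\pi(\beta)^*g,\qquad\langle\D_g\delta_\gamma,\D_{g'}\delta_{\beta\gamma}\rangle=\overline{\sigma(\beta,\gamma)}\,\langle\pi(\beta)g,g'\rangle.
\]
Consequently $\|\D_g\|^2\le\sum_\gamma|\langle\pi(\gamma)g,g\rangle|$. For $g=\pi(y)h-\pi(z)h$, this bound tends to zero as $z\to y$, by \eqref{eq:summable} and dominated convergence.
\end{proof}

The trace formula in the next proposition is a form of the usual dimension formula for lattices, cf.\ \cite{Bekka,En,RvV}.

\begin{proposition}\label{prop:projection}
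There are $g_1,\ldots,g_n\in V$ such that $\D=(\D_{g_1},\ldots,\D_{g_n})\colon\ell^2(\Gamma)^n\to\Hpi$ is surjective. The projection $p$ onto $(\ker\D)^\perp$ belongs to $M_n(A)$, and $\tau(p)=\vol(G/\Gamma)d_\pi$.
\end{proposition}

\begin{proof}
Splitting the integral in \eqref{eq:ortho} over the sets $\gamma\Sigma$ gives
\begin{equation}\label{eq:periodize}
\|f\|^2=d_\pi\int_\Sigma\sum_{\gamma\in\Gamma}|\langle f,\pi(\gamma)\pi(y)h\rangle|^2\,d\mu_G(y)=d_\pi\int_\Sigma\|\D_{\pi(y)h}^*f\|^2\,d\mu_G(y).
\end{equation}
By Lemma \ref{lem:synthesis} and compactness, there are $g_1,\ldots,g_n\in\pi(G)h$ such that each $\D_{\pi(y)h}$ with $y\in\Sigma$ lies within $(4d_\pi\mu_G(\Sigma))^{-1/2}$ of some $\D_{g_j}$. Then \eqref{eq:periodize} yields
\[
\|f\|^2\le2d_\pi\mu_G(\Sigma)\|\D^*f\|^2+\tfrac12\|f\|^2.
\]
Thus $\D^*$ is bounded below, and $\D$ is surjective. It follows that $\D^*\D\in M_n(A)$ is bounded below on $(\ker\D)^\perp$. Hence $p$ is a continuous function of $\D^*\D$, and $p\in M_n(A)$.

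The frame operator $\Sop=\D\D^*$ is invertible and commutes with $\pi(\Gamma)$. Moreover, $p=\D^*\Sop^{-1}\D$, and $\D^*\Sop^{-1/2}$ is an isometry. Applying \eqref{eq:periodize} to $f=\Sop^{-1/2}g_j$, we obtain
\begin{align*}
\tau(p)=\sum_{j=1}^n\|\Sop^{-1/2}g_j\|^2&=d_\pi\int_\Sigma\sum_{j,\gamma}|\langle\pi(\gamma)^*g_j,\Sop^{-1/2}\pi(y)h\rangle|^2\,d\mu_G(y)\\
&=d_\pi\int_\Sigma\|\D^*\Sop^{-1/2}\pi(y)h\|^2\,d\mu_G(y)=d_\pi\mu_G(\Sigma).\qedhere
\end{align*}
\end{proof}

\subsection{Existence of smooth frames and Riesz sequences}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Normalize $h$, and let $\D$ and $p$ be as in Proposition \ref{prop:projection}. Then $\D$ restricts to an isomorphism from $\ran p$ onto $\Hpi$. Let $q=\operatorname{diag}(1,0,\ldots,0)\in M_n(A)$, so that $\tau(q)=1$. We regard a column $a\in A^n$ as an operator from $\ell^2(\Gamma)$ to $\ell^2(\Gamma)^n$.

In case (i), $\tau(p)<\tau(q)$, and Theorem \ref{thm:comparison} gives $v$ with $v^*v=p$ and $vv^*\le q$. The first column $a$ of $v^*$ maps $\ell^2(\Gamma)$ onto $\ran p$. Hence $\D a$ is surjective.

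In case (ii), $\tau(q)<\tau(p)$, and Theorem \ref{thm:comparison} gives $v$ with $v^*v=q$ and $vv^*\le p$. The first column $a$ of $v$ is an isometry into $\ran p$. Hence $\D a$ is bounded below.

Both properties are stable under small perturbations in norm. We may therefore replace $a$ by a column whose entries are finite sums $a_j=\sum_\beta a_{j,\beta}u_\beta$. By Lemma \ref{lem:synthesis}, we then have $\D a=\D_g$ for
\[
g=\sum_{j=1}^n\sum_\beta a_{j,\beta}\,\pi(\beta)^*g_j\in V\subseteq\Hs.
\]
Thus $\pi(\Gamma)g$ is a frame in case (i), and a Riesz sequence in case (ii).
\end{proof}

\begin{example}[The Heisenberg group]
Let $G=\R^{2d}$ act on $L^2(\R^d)$ by time-frequency shifts, so that $d_\pi=1$. Kleppner's condition says that no nonzero element of $\Gamma$ has integer symplectic product with all of $\Gamma$. For such a lattice, Theorem \ref{thm:main} produces a Gabor frame if $\vol(\R^{2d}/\Gamma)<1$, and a Riesz sequence if $\vol(\R^{2d}/\Gamma)>1$, whose window is a finite linear combination of time-frequency shifts of the Gaussian. For frames this is known from \cite{JL}, see also \cite{CP}, where it depends on Rieffel's structure theory of projective modules over noncommutative tori \cite{Ri}.
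\end{example}

\end{document}
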